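\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\ff}{\mathcal F}
\newcommand{\nn}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hW}{\widehat W}
\newcommand{\tPi}{\widetilde\Pi}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\tx}{\tilde x}
\newcommand{\bB}{\overline B}
\newcommand{\bQ}{\overline Q}
\newcommand{\dw}{d_{\rm W}}
\newcommand{\dbw}{d_{\rm BW}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\var}{\operatorname{Var}}

\begin{document}

\title{Normal approximation for the gossip process:\\ the full range and the optimal rate}
\author{Claude}
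\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Aldous gossip process, information spreads deterministically at short range and by random transmissions at long range. Barbour and R\"ollin showed that the error in predicting the informed proportion from an early state is approximately normal. Their prediction must be made at a fraction $\alpha<2/3$ of the time at which the process takes off, and the permitted fraction tends to zero as the dimension grows. We prove a normal approximation from an arbitrary initial state, in every dimension, with a Wasserstein error of optimal order. This covers all $0<\alpha\le1$. For $\alpha<1$, the variance formula of Barbour and R\"ollin remains valid, uniformly over all later times. We also find the exact range in which their predictor can be used on tori and spheres. Prediction by a time shift of the limiting curve is possible for all $\alpha<1$ if and only if the dimension is at most five.
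\end{abstract}

\paragraph{MSC subject classification.} 60K35; 60F05, 60J85.

\section{Introduction}\label{intro}

The gossip process of Aldous~(2013) describes information that passes mostly between neighbours, and occasionally between distant individuals. In the continuum version of Chatterjee \& Durrett~(2011), the informed set is a union of growing balls in a space of large volume~$L$. New balls start at uniformly chosen points, at a rate proportional to the informed volume~$L_t$. On the two-dimensional torus, Chatterjee \& Durrett proved that $L_t/L$ is close to a random time shift of a fixed curve~$\ell$. Barbour \& Reinert~(2013) extended this to homogeneous manifolds of any dimension~$d$, and expressed~$\ell$ through the martingale limit of a Crump--Mode--Jagers (CMJ) branching process.

Barbour \& R\"ollin~(2018), referred to below as [BR\"o], studied the error made when the time shift is estimated from the state at a time~$v$. Let~$v$ be a fraction~$\alpha$ of the time needed for a positive proportion to be informed. They showed that the error is approximately normal if~$\alpha$ is below a threshold, which depends on the geometry, never exceeds~$2/3$, and is $O(d^{-2})$ for large~$d$. The accuracy of their approximation is a small negative power of the size of the system. We know of no later improvement. Central limit theorems for general CMJ processes have since been proved by Iksanov, Kolesko \& Meiners~(2021, 2024), but these do not account for overlaps between the balls.

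In this paper, the restriction on~$v$ is removed. To each possible informed set~$A$ we attach a forecast~$f_A$, a standard deviation~$\sigma_A$ and an effective number of sources~$S(A)$. For the process started from~$A$, we show that
\[
  \{L_t/L-f_A(t)\}/\sigma_A(t)\ \approx_d\ \nn(0,1),\qquad\text{with error of order } S(A)^{-1/2},
\]
and that this order cannot be improved. We then determine when~$f_A$ can be replaced by a time shift. In dimensions $d\ge6$, an oscillation created in the first few transmissions can outweigh all the randomness that remains after time~$v$, and then no time shift is accurate enough. The same change of behaviour is known for cyclic urns with seven or more colours; see M\"uller \& Neininger~(2018). It also appears in the upper bounds for the branching process in Barbour \& Reinert~(2013, Theorem~2.2).

The argument of [BR\"o] intersects a forward process with a backward one. We use only the forward process. A uniformly placed ball covers, on average, a fraction of the uncovered set that does not depend on the shape of that set. This is the observation behind the Kolmogorov--Johnson--Mehl--Avrami formula for crystal growth, and behind the integral equation for~$\ell$ of Aldous and of Chatterjee \& Durrett. Keeping the martingale term turns it into an exact stochastic Volterra equation for~$L_t/L$. We linearize this equation about the forecast, in the spirit of Kurtz~(1971), and use renewal estimates to keep the errors under control over long times.

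\subsection{Detailed formulation}

The model is that of [BR\"o]. Let~$\cC$ be a closed homogeneous Riemannian manifold of dimension~$d$ and volume $|\cC|=L$. Let $\KK(P,s)$ be the closed ball with centre~$P$ and radius~$s$ for a geodesic metric on~$\cC$. Its volume~$\nu_s$ does not depend on~$P$, and is assumed to satisfy
\begin{equation}\label{geom}
  \Bigl|\frac{\nu_s}{s^d\nu}-1\Bigr|\le c_g\Bigl(\frac{s^d\nu}{L}\Bigr)^{\gamma_g/d},\qquad s>0,
\end{equation}
for positive $\nu$, $c_g$ and~$\gamma_g$. On round spheres one can take $\gamma_g=2$, and on cubic flat tori any~$\gamma_g$ is allowed. For a closed non-empty $A\subset\cC$, write $A^t:=\bigcup_{P\in A}\KK(P,t)$. The process started from~$A$ is
\[
  \cL_t:=A^t\cup\bigcup_{j\ge1:\,\tau_j\le t}\KK(P_j,t-\tau_j),\qquad L_t:=|\cL_t|,
\]
where the times~$\tau_j$ have conditional intensity~$\rho L_t$, and the~$P_j$ are independent and uniform. Its filtration is $(\ff_t)$. Since $\KK(P,s)^t=\KK(P,s+t)$, the process after time~$v$ is, given~$\ff_v$, the process started from~$\cL_v$. Define
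\[
  \lambda:=(d!\rho\nu)^{1/(d+1)},\qquad \Lambda:=L\lambda^d/\nu,\qquad t_\Lambda(u):=\lambda^{-1}(\log\Lambda+u).
\]
Limits are taken as $\Lambda\to\infty$, with $d$, $c_g$ and~$\gamma_g$ fixed.

Let~$\lambda_*$ solve $\int_0^\infty e^{-\lambda_*s}\rho\nu_s\,ds=1$. The effective number of sources in~$A$ is
\[
  S(A):=\rho\int_0^\infty e^{-\lambda_*t}|A^t|\,dt\ \ge\ 1,
\]
and the forecast is the unique locally bounded solution of
\begin{equation}\label{forecast}
  f_A(t)=1-\Bigl(1-\frac{|A^t|}L\Bigr)\exp\Bigl\{-\rho\int_0^t\nu_{t-s}f_A(s)\,ds\Bigr\},\qquad t\ge0.
\end{equation}
It is obtained by Picard iteration, is non-decreasing, and takes values in $[0,1]$. Let~$x^\circ_t$ be the proportion that would be informed if the new centres formed a Poisson process, with intensity $\rho f_A(s)$ per unit volume at time~$s$. Set $\sigma_A^2(t):=\var\xi_t^\circ$, where
\begin{equation}\label{xicirc}
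  \xi^\circ_t=x^\circ_t-f_A(t)+(1-f_A(t))\,\rho\int_0^t\nu_{t-s}\xi^\circ_s\,ds.
\end{equation}
An explicit formula is given in~\eqref{explicit}. The Wasserstein distance~$\dw$ is the supremum of the difference of expectations over test functions with Lipschitz constant at most~$1$. For~$\dbw\le\dw$, the test functions must also be bounded by~$1$.

\begin{theorem}\label{thm1}
For each $\delta>0$ there is a $C=C(\delta,d,c_g,\gamma_g)$ such that the following holds for all large enough~$\Lambda$. For every closed non-empty initial set~$A$, and every $t\ge1/\lambda_*$ with $f_A(t)\le1-\delta$, the variable $X:=\{L_t/L-f_A(t)\}/\sigma_A(t)$ satisfies
\[
  \dw\bigl(\Law(X),\nn(0,1)\bigr)\le C\,S(A)^{-1/2},\qquad\text{and}\qquad C^{-1}\le \frac{S(A)^{1/2}\sigma_A(t)}{f_A(t)}\le C.
\]
Conversely, there is a $c=c(d,c_g,\gamma_g)>0$ such that, if also $f_A(t)\le c$ and $S(A)\ge1/c$, then $\Law(X)$ is at $\dbw$-distance at least $c\,S(A)^{-1/2}$ from every normal distribution.
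\end{theorem}

For the remaining statements, the process starts from a single point~$P_0$, and $\tau_0:=0$.

\begin{corollary}\label{cor}
Fix~$u$, let $t=t_\Lambda(u)$, and let $v=v(\Lambda)$ be any time in $[0,t-1/\lambda_*]$. Then
\[
  \dw\Bigl(\Law\Bigl(\frac{L_t/L-f_{\cL_v}(t-v)}{\sigma_{\cL_v}(t-v)}\Bigm|\ff_v\Bigr),\,\nn(0,1)\Bigr)=O_{\pr}(e^{-\lambda v/2}).
\]
\end{corollary}

We now compare this with [BR\"o]. Let $W$ and~$W_*$ be the mean one martingale limits of the CMJ processes with Poisson birth rates $\rho\nu s^d$ and~$\rho\nu_s$ at age~$s$. Define
\[
  \ell(u):=1-\ex\exp(-e^uW),\qquad \ell_*(u):=1-\ex\exp(-e^uW_*),\qquad \hat c_d:=d!/(d+1),
\]
\[
  \hW(v):=e^{-\lambda v}\sum_{j\in\widehat J_v}\sum_{l=0}^d\frac{\{\lambda(v-\tau_j)\}^l}{l!},\qquad
  \sigma^2(u,w):=\frac{\{\ell'(u+\log[\hat c_dw])\}^2}{(d+1)w},
\]
where~$\widehat J_v$ indexes the balls that meet no other ball at time~$v$. We consider three predictors of $L_t/L$, $t\ge v$:
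\begin{gather*}
  f_1(t):=f_{\cL_v}(t-v),\qquad f_2(t):=\ell_*(\lambda_*(t-v)+\log b),\\
  f_3(t_\Lambda(u)):=\ell(u+\log[\hat c_d\hW(v)]).
\end{gather*}
Here~$b$ is the increasing function of $S(\cL_v)$ specified in~\eqref{bdef}, and~$f_3$ is the predictor of [BR\"o]. For an $\ff_v$-measurable predictor~$g$, put
\[
  D_g(u):=\dbw\Bigl(\Law\bigl(e^{\lambda v/2}\{L_{t_\Lambda(u)}/L-g(t_\Lambda(u))\}\bigm|\ff_v\bigr),\,\nn(0,\sigma^2(u,\hW(v)))\Bigr).
\]
Call~$g$ \emph{accurate} if, for some $\gamma>0$,
\[
  \pr\Bigl[\sup_{u:\,t_\Lambda(u)\ge v}D_g(u)>\Lambda^{-\gamma}\Bigr]=O(\Lambda^{-\gamma}).
\]
Say that~$g$ \emph{fails} if the supremum of~$D_g$ over some fixed bounded interval does not even tend to zero in probability. Finally, let
\[
  \kappa_d:=1-\cos\{2\pi/(d+1)\},
\]
so that $2\kappa_d\ge1$ exactly when $d\le5$.

\begin{theorem}\label{thm2}
Let $v=\alpha\lambda^{-1}\log\Lambda$, with $0<\alpha<1$.
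\begin{enumerate}
\item[(i)] The predictor~$f_1$ is always accurate. Moreover, there are a $\gamma>0$ and a random variable~$N$ such that, outside an event of probability $O(\Lambda^{-\gamma})$, we have $\dw(\Law(N\mid\ff_v),\nn(0,1))\le\Lambda^{-\gamma}$ and
\begin{equation}\label{pathwise}
  \sup_{u:\,t_\Lambda(u)\ge v}\bigl|e^{\lambda v/2}\{L_{t_\Lambda(u)}/L-f_1(t_\Lambda(u))\}-\sigma(u,\hW(v))N\bigr|\le\Lambda^{-\gamma}.
\end{equation}
\item[(ii)] If $\alpha<2\kappa_d$, then~$f_2$ is accurate. If $\alpha\ge2\kappa_d$, then every predictor $\ell_*(\lambda_*t+U)$, with~$U$ measurable with respect to~$\ff_v$, fails.
\item[(iii)] If $\alpha<2\min\{1/3,\kappa_d,\gamma_g/d\}$, then~$f_3$ is accurate. It fails for all other~$\alpha$, provided that either $\gamma_g/d>\min\{1/3,\kappa_d\}$, or both $\gamma_g/d\neq\kappa_d$ and $\liminf\Lambda^{\gamma_g/d}|\lambda_*/\lambda-1|>0$.
\end{enumerate}
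\end{theorem}

Theorem~1.1 of [BR\"o] treats~$f_3$, for~$u$ in a bounded interval, when
\[
  \alpha<2\min\{\gamma_g/d,\ \zeta/(1+\zeta)\},\qquad \zeta=\min\{1/2,\kappa_d\}.
\]
(In the arXiv version, the displayed definition of~$\zeta$ has~$d$ in place of $d+1$. The value above is the one used in the proofs there.) Thus Part~(i) extends their conclusion to every $\alpha<1$, after a change of centring, and Part~(iii) gives the exact range for the original centring. The first proviso in Part~(iii) holds on cubic flat tori. The second holds on round spheres with $d\ge2$, since $2/d\ne\kappa_d$ and $1-\nu_s/(s^d\nu)$ is of exact order $(s^d\nu/L)^{2/d}$ for small balls.

The optimal rate is claimed only in Theorem~\ref{thm1}, and its optimality is proved only when the forecast is below a fixed constant. We make no attempt to optimize~$\gamma$ in Theorem~\ref{thm2}, where the variance has been simplified.

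\section{The branching process}\label{branching}

This section contains what we need about the CMJ process with birth rate~$\rho\nu_s$. Lemma~\ref{renewal} describes its mean birth rate. Lemma~\ref{stable} turns this into a stability estimate for Volterra equations, and Lemma~\ref{curve} collects the properties of~$\ell_*$.

Throughout, $\Lambda$ is large. The letters $c$ and~$C$ denote positive constants that depend only on $d,c_g,\gamma_g$ and on parameters that have been fixed, and $\|\cdot\|_k$ is the norm in $L^k(\pr)$. For functions on~$\mathbb R_+$, we write
\[
  g*h(t):=\int_0^tg(t-s)h(s)\,ds,\qquad [g]_\omega:=\int_0^\infty e^{-\omega t}g(t)\,dt,\qquad F(y):=1-e^{-y}.
\]

\subsection{Renewal estimates}

Let $\eta:=\Lambda^{-\gamma_g/d}$ and $V_0(s):=s^d/d!$. By~\eqref{geom}, the function $\rho\nu_{s/\lambda}/\lambda$ differs from $V_0(s)$ by at most $c_g\eta s^{\gamma_g}V_0(s)$. Since it is bounded by $\Lambda/d!$, it is also at most $(1+c_g)V_0(s)$. Taking Laplace transforms gives $\lambda_*/\lambda=1+O(\eta)$.

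From now on, \emph{time is measured in units of $1/\lambda_*$, and volume by} $\mu:=\rho|\cdot|/\lambda_*$. Then~$\cC$ has volume $n:=(\lambda/\lambda_*)\Lambda/d!$. The volume~$V(s)$ of a ball of radius~$s$ is non-decreasing, and
\begin{equation}\label{V}
  [V]_1=1,\qquad c(s\wedge1)^d\le V(s)\le Cs^d,\qquad |V(s)-V_0(s)|\le C\eta(1+s)^{d+\gamma_g}.
\end{equation}
Define
\[
  R:=\sum_{j\ge1}V^{*j},\qquad \chi(t):=\int_0^\infty V(t+s)e^{-s}\,ds,\qquad m:=\int_0^\infty se^{-s}V(s)\,ds.
\]
Then $1\le\chi(t)\le C(1+t)^d$ and $[\chi]_1=m=d+1+O(\eta)$. We often use the fact that, for locally bounded functions,
\begin{equation}\label{gronwall}
  h\le g+V*h\quad\text{implies}\quad h\le g+R*g\ \text{ and }\ V*h\le R*g.
\end{equation}

Fix~$a$ with $\max\{1/2,1-\kappa_d\}<a<1$. If $d\le5$, put $a':=a$. If $d\ge6$, fix~$a'$ with $\max\{1/2,\cos(4\pi/(d+1))\}<a'<1-\kappa_d$.

\begin{lemma}\label{renewal}
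We have $|R(t)-e^t/m|\le Ce^{at}$ and $R(t)\asymp(t\wedge1)^de^t$. If $d\ge6$, there are complex numbers $\omega_1=e^{2\pi i/(d+1)}+O(\eta)$ and~$c_1$, with $[V]_{\omega_1}=1$ and $|c_1|\asymp1$, such that
\begin{equation}\label{second}
  |R(t)-e^t/m-\Re(c_1e^{\omega_1t})|\le Ce^{a't}.
\end{equation}
\end{lemma}

\begin{proof}
In $\Re\omega\ge1/2$, \eqref{V} gives $[V]_\omega=\omega^{-d-1}+O(\eta)$ uniformly. Partial integration and monotonicity give $|[V]_\omega|\le C/|\omega|$ there. By Rouch\'e's theorem, $1-[V]_\omega$ has one simple zero within $O(\eta)$ of each $(d+1)$-th root of unity in $\Re\omega>a'$, and no others in that half plane. Its derivative at these zeros has modulus $d+1+O(\eta)$, and equals~$m$ at $\omega=1$. Also, $|1-[V]_\omega|\ge c$ on $\Re\omega=a'$.

The continuous function $R-V$ has transform $[V]_\omega^2/(1-[V]_\omega)$ in $\Re\omega>1$, and this is $O(|\omega|^{-2})$ at infinity. Move the line of integration in the inversion formula to $\Re\omega=a'$. The residues give $e^t/m$, together with $\Re(c_1e^{\omega_1t})$ if $d\ge6$, and the remaining integral is $O(e^{a't})$. This proves both expansions. For bounded~$t$, the two-sided bound follows from $R=V+V*R$ and~\eqref{V}.
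\end{proof}

\begin{lemma}\label{stable}
Suppose that $g$ and~$h$ are locally bounded, that $h=g+\beta\cdot(V*h)$, and that $0\le1-\beta(t)\le\min\{1,\varepsilon e^t\}$. Put $\Upsilon(t):=|[g]_1|e^t+[|g|]_ae^{at}$. Then
\[
  |R*g(t)|\le C\Upsilon(t),\qquad |h(t)-g(t)-R*g(t)|\le C\varepsilon e^t\Upsilon(t).
\]
If $d\ge6$, the same is true with $a_1:=\Re\omega_1$ in place of~$a$.
\end{lemma}

\begin{proof}
Since $\int_t^\infty e^{t-s}|g(s)|\,ds\le[|g|]_ae^{at}$, Lemma~\ref{renewal} gives $|R*g(t)-m^{-1}[g]_1e^t|\le C[|g|]_ae^{at}$. Next, $k:=h-g-R*g$ satisfies $k=\beta\cdot(V*k)-(1-\beta)R*g$. Apply~\eqref{gronwall} to~$|k|$, noting that $\int_0^tR(t-s)e^s\Upsilon(s)\,ds\le Ce^t\Upsilon(t)$. For the last statement, use~\eqref{second}.
\end{proof}

\subsection{Properties of the limiting curve}

Let $0=\bar\tau_0<\bar\tau_1<\cdots$ be the birth times in the CMJ process with Poisson birth rate~$V$. Since $\chi(0)=1$ and $\chi'=\chi-V$ a.e., the process
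\[
  W_*(t):=e^{-t}\sum_{\bar\tau_j\le t}\chi(t-\bar\tau_j)
\]
equals~$1$ plus the integral of~$e^{-s}$ against the compensated birth process. It is a form of the martingale of Nerman~(1981). The mean birth rate is~$R$, so its limit~$W_*$ has mean~$1$ and variance $[R]_2\le C$. Decomposing~$W_*$ over the children of the ancestor, as in Barbour \& Reinert~(2013, Section~2), gives
\begin{equation}\label{elleq}
  \ell_*(u)=F\Bigl(\int_0^\infty V(s)\ell_*(u-s)\,ds\Bigr).
\end{equation}
The same holds for $W$ and~$\ell$, with~$V_0$ in place of~$V$.

\begin{lemma}\label{curve}
We have $0<\ell_*'\le1$, $|\ell_*''|\le C$, $0\le e^u-\ell_*'(u)\le Ce^{2u}$ and $\ell_*(u)\le F(e^u)$. Furthermore,
\begin{equation}\label{tail}
  \ell_*'(u+\log2)\le1-\ell_*(u)\le\exp\Bigl\{-c\int_0^uV(s)\,ds\Bigr\},\qquad u\ge0.
\end{equation}
The same statements hold for $\ell$ and~$V_0$. Finally,
\begin{equation}\label{elldiff}
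  |\ell_*(u)-\ell(u)|\le C\eta e^{2u},\qquad |\ell_*'(u)-\ell'(u)|\le C\eta^{1/2}(1+e^{2u}).
\end{equation}
\end{lemma}

\begin{proof}
The first four statements follow by differentiating under the expectation, and from Jensen's inequality. For~\eqref{tail}, use $ye^{-y}\le e^{-y/2}$, then~\eqref{elleq} and $\ell_*(0)\ge c$.

Let $D:=\sup_ue^{-2u}|\ell_*(u)-\ell(u)|$, which is finite. Since $[V]_1=[V_0]_1$, \eqref{elleq} gives
\begin{align*}
  |\ell_*(u)-\ell(u)|&\le[V]_2De^{2u}+\int_0^\infty|V(s)-V_0(s)|\,|\ell(u-s)-e^{u-s}|\,ds\\
  &\le(D/2+C\eta)e^{2u}.
\end{align*}
Hence $D\le C\eta$. Comparing difference quotients with step~$\eta^{1/2}$ gives the last bound.
\end{proof}

For $b\ge0$, define
\[
  z_b(t):=\ell_*(t+\log b),\qquad y_b(t):=\int_0^\infty V(t+s)z_b(-s)\,ds,\qquad p_b:=F(y_b).
\]
A dot denotes differentiation in~$b$. From~\eqref{elleq} and Lemma~\ref{curve}, for $t\ge0$,
\begin{equation}\label{zb}
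  z_b=1-(1-p_b)e^{-V*z_b},\qquad z_b(t)\le be^t,\qquad (1-Cb)_+\chi\le\dot y_b\le\chi.
\end{equation}
The function $\Psi(b):=[p_b]_1$ increases strictly from $0$ to~$1$, and
\begin{equation}\label{Psi}
  m-Cb\le\Psi'(b)\le m.
\end{equation}

\section{The central limit theorem}\label{CLT}

In this section we prove Theorem~\ref{thm1}. Lemma~\ref{linear} shows that the prediction error is close to the terminal value of a martingale. Lemma~\ref{qv} shows that the quadratic variation of this martingale is almost deterministic, and Lemma~\ref{lower} bounds it from below. The normal approximation then follows from Lemma~\ref{lindeberg} in the Appendix. The converse comes from the skewness of the martingale.

Fix~$A$, and write $S:=S(A)$, $f:=f_A$, $x_t:=L_t/L$ and $p(t):=\mu(A^t)/n$. Thus
\[
  [p]_1=S/n,\qquad f=1-(1-p)e^{-V*f}.
\]

\subsection{An exact equation for the proportion informed}

Take a Poisson process on $\mathbb R_+\times\cC\times[0,1]$ with intensity $ds\,\mu(dP)\,dy$. Let~$\Pi$ consist of the pairs $(s,P)$ whose mark satisfies $y\le x_{s-}$, and~$\Pi^\circ$ of those with $y\le f(s)$. This realizes $x$ and~$x^\circ$ together. Put $\tPi(ds,dP):=\Pi(ds,dP)-x_s\,ds\,\mu(dP)$.

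For $s\le t$, let $\cL_{s,t}:=(\cL_s)^{t-s}$ be the set that would be informed at time~$t$ if transmissions stopped at time~$s$. Define
\[
  x_{s,t}:=\mu(\cL_{s,t})/n,\qquad D_{s,t}(P):=\mu\bigl(\KK(P,t-s)\setminus\cL_{s-,t}\bigr)\in[0,V(t-s)].
\]
A point of~$\Pi$ at $(s,P)$ increases $x_{\cdot,t}$ by $D_{s,t}(P)/n$. By Fubini's theorem and the symmetry of the metric,
\begin{equation}\label{meanD}
  \int D_{s,t}(P)\,\mu(dP)=n(1-x_{s-,t})V(t-s).
\end{equation}
Hence
\begin{equation}\label{exact}
  x_{s,t}=p(t)+\int_0^s(1-x_{r,t})V(t-r)x_r\,dr+M_{s,t},
\end{equation}
where $M_{s,t}:=n^{-1}\int_0^s\!\int D_{r,t}(P)\,\tPi(dr,dP)$ is a martingale in~$s$.

\begin{lemma}\label{moments}
We have $p(1/4)\ge cS/n$ and $f(t)\le CSe^t/n$. For each fixed $k\ge1$ and all $s\le t$,
\[
  \|x_{s,t}\|_k\le\frac{CSe^s}n(1+t-s)^d,\qquad \Bigl\|\sup_{r\le s}|M_{r,t}|\Bigr\|_k\le\frac{CS^{1/2}e^{s/2}}n(1+t-s)^d.
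\]
\end{lemma}

\begin{proof}
Take a maximal set of points of~$A$ at mutual distances greater than~$1/2$, and let it have~$j$ elements. Then $jV(1/4)\le np(1/4)$ and $np(t)\le jV(t+1/2)$, so that $p(t)\le Cp(1/4)(1+t)^d$. As~$p$ is non-decreasing, it follows that $p(1/4)\asymp S/n$ and $p(t)\le CS(1+t)^d/n$. Both~$f$ and $t\mapsto\ex x_t$ satisfy $h\le p+V*h$, so both are at most $CSe^t/n$, by~\eqref{gronwall}.

We use the Burkholder--Rosenthal inequality: a martingale~$M$ that starts at zero and has jumps bounded by~$J$ satisfies
\begin{equation}\label{burk}
  \bigl\|\sup|M|\bigr\|_{2k}\le C_k\bigl(\|\langle M\rangle\|_k^{1/2}+J\bigr).
\end{equation}
Suppose that $\|x_t\|_k\le CSe^t/n$ for all~$t$, as is true for $k=1$. The jumps of $M_{\cdot,t}$ are at most $V(t)/n$, and $\langle M_{\cdot,t}\rangle_s\le n^{-1}\int_0^sV(t-r)^2x_r\,dr$. Since $S\ge1$, \eqref{burk} gives the bound on~$M$ in~$L^{2k}$. Then~\eqref{exact} with $s=t$ and~\eqref{gronwall} give $\|x_t\|_{2k}\le CSe^t/n$. Induction covers all~$k$, and the bound on~$x_{s,t}$ follows from~\eqref{exact}.
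\end{proof}

We now linearize. Define
\begin{equation}\label{G}
  G(s,t):=\sum_{j\ge1}\ \int_{s=t_0<t_1<\dots<t_j=t}\ \prod_{i=1}^j(1-f(t_i))V(t_i-t_{i-1})\,dt_1\cdots dt_{j-1},
\end{equation}
so that $0\le G(s,t)\le R(t-s)$. Let~$\Gamma_T$ be the measure on $[0,T]$ with a unit atom at~$T$ and density $G(t,T)$ elsewhere. The solution of $h=g+(1-f)(V*h)$ is $h(T)=\int g\,d\Gamma_T$, and
\begin{equation}\label{Geq}
  G(s,T)=\int_{[s,T]}(1-f(t))V(t-s)\,\Gamma_T(dt).
\end{equation}
Put $e_{s,t}:=\exp\{-\int_s^tV(t-r)f(r)\,dr\}$, and define
\[
  H_T(s,P):=\frac1n\int_{[s,T]}e_{s,t}D_{s,t}(P)\,\Gamma_T(dt),\qquad Z^T_s:=\int_0^s\!\!\int H_T(r,P)\,\tPi(dr,dP).
\]
Note that $0\le H_T(s,P)\le R(T-s)/n$. In particular, $\|Z_T^T\|_2\le CS^{1/2}e^T/n$.

\begin{lemma}\label{linear}
The error $\xi_t:=x_t-f(t)$ satisfies
\[
  \|\xi_T\|_2\le CS^{1/2}e^T/n,\qquad \ex|\xi_T-Z_T^T|\le CSe^{2T}/n^2.
\]
\end{lemma}

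\begin{proof}
Let $\xi_{s,t}:=1-f(t)-(1-x_{s,t})e_{s,t}$, so that $\xi_{0,t}=0$ and $\xi_{t,t}=\xi_t$. By~\eqref{exact} and the product rule,
\begin{equation}\label{xist}
  \xi_{s,t}=\int_0^s(1-x_{r,t})e_{r,t}V(t-r)\xi_r\,dr+M'_{s,t},\qquad M'_{s,t}:=\int_0^se_{r,t}\,d_rM_{r,t}.
\end{equation}
Here $\|M'_{s,t}\|_2\le\|M_{t,t}\|_2\le CS^{1/2}e^{t/2}/n$. Thus~\eqref{gronwall} gives $\|\xi_t\|_2\le CS^{1/2}e^t/n$, and~\eqref{xist} gives the same bound for $\|\xi_{s,t}\|_2$. Substituting the definition of~$\xi_{r,t}$ into~\eqref{xist}, we obtain
\[
  \xi_t=(1-f(t))\,V*\xi(t)+M'_{t,t}-\mathcal E_t,\qquad \mathcal E_t:=\int_0^tV(t-r)\xi_{r,t}\xi_r\,dr.
\]
By Cauchy--Schwarz, $\ex|\mathcal E_t|\le CSe^{2t}/n^2$. Solving the equation gives $\xi_T=Z_T^T-\int\mathcal E_t\,\Gamma_T(dt)$, and the lemma follows.
\end{proof}

\subsection{The quadratic variation}

A superscript~$\circ$ means that $\Pi$ is replaced by~$\Pi^\circ$, compensated by its own intensity. For~$\Pi^\circ$, the first term in~\eqref{xist} is absent. Consequently,
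\begin{equation}\label{circ}
  \ex(1-x^\circ_{s,t})e_{s,t}=1-f(t),\qquad \xi_T^\circ=\int(x_t^\circ-f(t))\,\Gamma_T(dt)=(Z_T^T)^\circ.
\end{equation}
The void probabilities of~$\Pi^\circ$ now give the explicit formula
\begin{equation}\label{explicit}
  \sigma_A^2(T)=\iint\frac{e_{0,t}e_{0,t'}}{n^2}\int_{\cC\setminus A^t}\int_{\cC\setminus A^{t'}}(e^{I}-1)\,\mu(dP')\mu(dP)\,\Gamma_T(dt')\Gamma_T(dt),
\end{equation}
where $I:=\int_0^{t\wedge t'}f(s)\,\mu(\KK(P,t-s)\cap\KK(P',t'-s))\,ds$.

For the proof, another expression is more useful. Fix~$T$, and define
\begin{gather*}
  Q_s:=n\int H_T(s,P)^2\mu(dP)\le R(T-s)^2,\qquad \bQ_s:=\ex Q_s^\circ,\\
  B_j(s):=x_s\int H_T(s,P)^j\mu(dP),\qquad \bB(s):=f(s)\bQ_s/n,\qquad \Sigma_s^2:=\int_s^T\bB(r)\,dr.
\end{gather*}
Then $B_2(s)=x_sQ_s/n$ is the rate of the predictable variation of~$Z^T$, and $\sigma_A(T)=\Sigma_0$, by~\eqref{circ}.

\begin{lemma}\label{qv}
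For $0\le s\le T$, we have $\bQ_s\ge G(s,T)^2$, $\ \|B_3(s)\|_2\le CR(T-s)^3Se^s/n^3$, and
\[
  \ex|Q_s-\bQ_s|+n\,\ex|B_2(s)-\bB(s)|\le CR(T-s)^2S^{1/2}e^s/n.
\]
\end{lemma}

\begin{proof}
By Jensen's inequality, $\bQ_s\ge\{\ex\int H^\circ_T(s,P)\,\mu(dP)\}^2$. This equals $G(s,T)^2$, by \eqref{meanD}, \eqref{circ} and~\eqref{Geq}. The bound on~$B_3$ follows from Lemma~\ref{moments}.

Now regard~$Q_s$ as a function of the points of~$\Pi$ before time~$s$. Adding a point at a time $r<s$ enlarges $\cL_{s-,t}$ by volume at most $V(t-r)$. It therefore changes~$D_{s,t}$ by at most $V(t-r)V(t-s)$ in $L^1(\mu)$, and changes~$Q_s$ by at most
\[
  \frac{2R(T-s)}n\int_{[s,T]}V(t-r)V(t-s)\,\Gamma_T(dt)\le\frac CnR(T-s)^2(1+s-r)^d=:J(r).
\]
Here we used Lemma~\ref{renewal} and $V(t-r)\le C(1+s-r)^d(1+t-s)^d$. Points belonging to exactly one of $\Pi$ and~$\Pi^\circ$ arrive at rate $n|\xi_r|$. So, by Lemma~\ref{linear},
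\[
  \ex|Q_s-Q_s^\circ|\le\int_0^sJ(r)\,n\,\ex|\xi_r|\,dr\le CR(T-s)^2S^{1/2}e^s/n.
\]
The Poincar\'e inequality states that the variance of a square integrable Poisson functional is at most the integral, against the intensity, of the mean squared effect of adding one point (Last \& Penrose, 2018, Theorem~18.7). It gives
\[
  \var Q_s^\circ\le\int_0^sJ(r)^2nf(r)\,dr\le CR(T-s)^4Se^s/n^2.
\]
This proves the bound on $\ex|Q_s-\bQ_s|$. Finally, $n(B_2(s)-\bB(s))=\xi_sQ_s+f(s)(Q_s-\bQ_s)$.
\end{proof}

\begin{lemma}\label{lower}
Suppose that $T\ge1$ and $f(T)\le1-\delta$. Then, with constants depending on~$\delta$,
\[
  f(T)\asymp\frac{Se^T}n,\qquad \sigma_A(T)\asymp\frac{S^{1/2}e^T}n,\qquad \Sigma_s^2\ge\frac{cSe^{2T-s}}{n^2}\{(T-s)\wedge1\}^{2d+1}.
\]
\end{lemma}

\begin{proof}
Let $y:=-\log(1-f)$, so that $y\ge p+V*f$. Then $V(1)\int_0^{T-1}f\le y(T)\le\log(1/\delta)$. As $y\le f/\delta$ on $[0,T]$, it follows that $\int_0^Ty\le C$.

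Omit the factors $1-f(t_i)$ from~\eqref{G}, and divide by $R(t-s)$. This defines a probability measure on finite sets $\{t_1,\dots,t_{j-1}\}\subset(s,t)$, whose intensity at~$r$ is $R(r-s)R(t-r)/R(t-s)\le C$. Jensen's inequality for this measure gives
\[
  G(s,t)\ge\delta R(t-s)\exp\Bigl\{-C\int_0^Ty\Bigr\}\ge cR(t-s),\qquad s<t\le T.
\]
Next, $f\ge(1-f)y\ge(1-f)(p+V*f)$. Iterating, and using $p(1/4)\ge cS/n$, we obtain
\[
  f(t)\ge\int(1-f)p\,d\Gamma_t\ge c\,R*p(t)\ge cSe^t/n,\qquad 1/2\le t\le T.
\]
Therefore $\bB(r)\ge cSe^rR(T-r)^2/n^2$ for $r\ge1/2$, and an upper bound of the same order holds for all~$r$. Integration completes the proof.
\end{proof}

\subsection{The error in the normal approximation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm1}]
The estimate of~$\sigma_A$ is contained in Lemma~\ref{lower}. By Lemmas \ref{qv} and~\ref{lower},
\[
  \frac{\ex|B_2(s)-\bB(s)|}{\Sigma_s}+\frac{\ex B_3(s)}{\Sigma_s^2}
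  \le\frac{Ce^T}n\Bigl(e^{-s/2}\{(T-s)\wedge1\}^{d-1/2}+e^{-s}\{(T-s)\wedge1\}^{d-1}\Bigr).
\]
Lemma~\ref{lindeberg}, with $\varepsilon\to0$, thus gives $\dw(\Law(Z_T^T),\nn(0,\sigma_A^2(T)))\le Ce^T/n$. Since $Se^T/n\le C$, Lemma~\ref{linear} gives $\ex|\xi_T-Z_T^T|\le Ce^T/n$. Now divide by $\sigma_A(T)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm1}]
Suppose that $\varphi:=f(T)\le1/2$, and use the constants for $\delta=1/2$. Write $\sigma:=\sigma_A(T)$ and $X_s:=Z_s^T/\sigma$. By Lemma~\ref{lower},
\[
  H_T(s,P)/\sigma\le CS^{-1/2}e^{-s},\qquad R(T-s)^2/(n\sigma^2)\le CnS^{-1}e^{-2s}.
\]
Together with Lemma~\ref{moments} and~\eqref{burk}, this yields
\begin{equation}\label{lb1}
  \|X_s\|_4\le C,\qquad \int_0^T\Bigl\{\frac{\bQ_s\|Z_s^s\|_2}{n\sigma^2}+\frac{\|B_3(s)\|_2}{\sigma^3}\Bigr\}ds\le CS^{-1/2}.
\end{equation}
For $0<\vartheta\le1$, put $k_s:=\exp\{\frac12\vartheta^2(1-\Sigma_s^2/\sigma^2)\}$. It\^o's formula for $k_s\sin\vartheta X_s$, with the jumps expanded to third order, gives
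\begin{multline}\label{lb2}
  e^{\vartheta^2/2}\,\ex\sin\vartheta X_T\\
  =-\int_0^Tk_s\,\ex\Bigl\{\frac{\vartheta^2(B_2(s)-\bB(s))}{2\sigma^2}\sin\vartheta X_s+\frac{\vartheta^3B_3(s)}{6\sigma^3}\cos\vartheta X_s\Bigr\}ds+O(S^{-1}).
\end{multline}
In this formula, write
\[
  n(B_2(s)-\bB(s))=\bQ_sZ_s^s+\bQ_s(\xi_s-Z_s^s)+f(s)(Q_s-\bQ_s)+\xi_s(Q_s-\bQ_s).
\]
We have $S^{1/2}e^s/n\le C\varphi$, and hence $\|Q_s-\bQ_s\|_2\le C\varphi^{1/2}R(T-s)^2$. By Lemmas \ref{linear} and~\ref{qv}, each of the last three terms has $L^1$ norm at most $C\varphi^{1/2}R(T-s)^2S^{1/2}e^s/n$. They therefore contribute $O(\varphi^{1/2}S^{-1/2})$ to~\eqref{lb2}. Moreover,
\[
  \|k_s\sin\vartheta X_s-\vartheta X_s\|_2\le C\vartheta^2,\qquad \|k_s\cos\vartheta X_s-1\|_2\le C\vartheta,
\]
and $X=\xi_T/\sigma$ satisfies $\ex|X-X_T|\le C\varphi S^{-1/2}$. Using~\eqref{lb1}, we conclude that
\begin{equation}\label{lb3}
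  e^{\vartheta^2/2}\,\ex\sin\vartheta X=-K\vartheta^3+O\bigl((\vartheta^4+\varphi^{1/2}+S^{-1/2})S^{-1/2}\bigr),
\end{equation}
where
\[
  K:=\int_0^T\Bigl\{\frac{\bQ_s\,\ex(X_sZ_s^s)}{2n\sigma^2}+\frac{\ex B_3(s)}{6\sigma^3}\Bigr\}ds.
\]

Both $X_s$ and~$Z_s^s$ are integrals of non-negative predictable functions against~$\tPi$, so $\ex(X_sZ_s^s)\ge0$. For large~$S$, Lemma~\ref{qv} and the proof of Lemma~\ref{lower} give $\int_0^1\ex B_2\ge c\sigma^2$. By H\"older's inequality,
\[
  \int_0^1\ex B_3\ge\Bigl(\int_0^1\ex B_2\Bigr)^{3/2}\Bigl(\int_0^1n\,\ex x_s\,ds\Bigr)^{-1/2}\ge c\sigma^3S^{-1/2}.
\]
Thus $K\ge cS^{-1/2}$. Let $h(y):=e^{2\vartheta^2}\sin2\vartheta y-2e^{\vartheta^2/2}\sin\vartheta y$. By~\eqref{lb3}, the main term of $\ex h(X)$ is $-6K\vartheta^3$. Fixing~$\vartheta$ small enough, and then taking $\varphi$ and~$1/S$ small enough, we get $\ex h(X)\le-cS^{-1/2}$.

Now let $Y\sim\nn(m_0,s_0^2)$ be within $\dbw$-distance $S^{-1/2}$ of~$X$; otherwise there is nothing to prove. Then~$Y$ is within $CS^{-1/2}$ of $\nn(0,1)$. For large~$S$, this forces $(m_0,s_0)$ to be near $(0,1)$, and testing with sine and cosine gives $|m_0|+|s_0^2-1|\le CS^{-1/2}$. Hence
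\[
  \ex h(Y)=e^{2\vartheta^2(1-s_0^2)}\sin2\vartheta m_0-2e^{\vartheta^2(1-s_0^2)/2}\sin\vartheta m_0=O(S^{-1}).
\]
Since~$h$ is bounded and Lipschitz, the lower bound follows.
\end{proof}

\section{Prediction by a time shift}\label{shift}

The process now starts from a single point, so that $S=1$ and $p=V/n$. After two preliminary estimates, which give Corollary~\ref{cor}, we compare the forecast with~$\ell_*$ in Lemmas \ref{shadow} and~\ref{f1f2}. Lemma~\ref{What} compares the two estimates of the time shift. Lemma~\ref{fluct} reduces the fluctuations about the forecast to a single random variable. Theorem~\ref{thm2} follows by combining these results.

We write $X\prec Y$, or $X=O_\prec(Y)$, if for every $\varepsilon>0$ there is a $\gamma>0$ such that, outside an event of probability $O(\Lambda^{-\gamma})$, we have $|X|\le\Lambda^\varepsilon Y$ \emph{simultaneously for all values of the time variables}. Such bounds can be added, multiplied and integrated over time. For a single variable~$X$ and deterministic~$Y$, $\ex|X|\le CY$ implies $X\prec Y$.

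\subsection{The state at time $v$}

Define $S_v:=S(\cL_v)$, $w:=e^{-v}S_v$ and $S_v':=\sum_{j\ge0:\,\tau_j\le v}\chi(v-\tau_j)$.

\begin{lemma}\label{size}
The gossip and CMJ processes can be coupled so that $S_v\le S'_v\le e^vW_*(v)$ for all $v\ge0$. Furthermore, for $y>0$,
\[
  \ex\{e^vW_*(v)-S_v\}\le Ce^{2v}/n,\qquad \pr[w\le y]\le C\{y+e^v/(ny)\}.
\]
\end{lemma}

\begin{proof}
We have $nx_{s,t}\le\sum_{\tau_j\le s}V(t-\tau_j)$. This gives $S_v\le S_v'$, and shows that the~$\tau_j$ can be obtained by thinning the~$\bar\tau_j$. Take expectations in~\eqref{exact} with $s=t\wedge v$, and integrate against $ne^{-t}\,dt$. The term $n\int_0^ve^{-t}\ex x_t\,dt$ cancels, leaving
\[
  \ex w=1-n\int_0^v\!\!\int_r^\infty e^{-t}V(t-r)\,\ex(x_rx_{r,t})\,dt\,dr\ge1-Ce^v/n,
\]
by Lemma~\ref{moments}. By Jensen's inequality and~\eqref{tail},
\[
  \pr[W_*(v)\le y]\le e\,\ex e^{-W_*(v)/y}\le e\{1-\ell_*(-\log y)\}\le Cy.
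\]
Markov's inequality for $W_*(v)-w$ completes the proof.
\end{proof}

Let $f:=f_{\cL_v}$. Join the observed path to the forecast by setting $\tx(t):=x_t$ for $t\le v$, and $\tx(t):=f(t-v)$ for $t>v$. Define
\[
  Y_{s,t}:=\int_0^sV(t-r)x_r\,dr,\qquad \Delta_{s,t}:=x_{s,t}-F(Y_{s,t}),\qquad \tD:=\tx-F(V*\tx).
\]
Then $\tD(t)=\Delta_{t,t}$ for $t\le v$. For $t>v$, \eqref{forecast} gives
\begin{equation}\label{tD}
  \tD(t)=\Delta_{v,t}\,e^{-V*f(t-v)}.
\end{equation}

\begin{lemma}\label{noise}
For each fixed~$k$ and all $s\le t$, we have $\|\Delta_{s,t}\|_k\le Ce^{t/2}/n$. Also,
\[
  |\Delta_{t,t}|+|\Delta_{t\wedge v,t}|+|\tD(t)|\prec e^{t/2}/n,\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
By~\eqref{exact}, $d_s\Delta_{s,t}=-\Delta_{s,t}\,d_sY_{s,t}+d_sM_{s,t}$. Hence
\begin{equation}\label{Dsol}
  \Delta_{s,t}=p(t)e^{-Y_{s,t}}+\int_0^se^{-(Y_{s,t}-Y_{r,t})}\,d_rM_{r,t},
\end{equation}
as a pathwise integral. The integrand is monotone, so partial integration gives $|\Delta_{s,t}|\le p(t)+2\sup_{r\le s}|M_{r,t}|$. The moment bound now follows from Lemma~\ref{moments}.

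Taking~$k$ large gives the second bound on a grid of mesh~$n^{-2}$ covering $[0,2\log n]$. For either $s=t$ or $s=t\wedge v$, the function~$x_{s,t}$ is non-decreasing in~$t$, and~$Y_{s,t}$ has Lipschitz constant at most $\sup V=n$. So passing between grid points costs at most~$1/n$. For $t\ge2\log n$, use $|\Delta_{s,t}|\le1$.
\end{proof}

Define $\Xi:=1+n[|\tD|]_{a'}$. Since $a'>1/2$, Lemma~\ref{noise} and~\eqref{gronwall} give
\begin{equation}\label{Xi}
  \ex\,\Xi^2\le C,\qquad V*\tx(t)\le R*|\tD|(t)\le C\Xi e^t/n.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor}]
In the present units, $t=\log n+O(1)$. Since $1-\tx(t)=e^{-V*\tx(t)}-\tD(t)$, the variable $1/(1-f(t-v))$ is bounded in probability. The process~$S_v$ is non-decreasing and at least~$1$. Applying Lemma~\ref{size} at time $(v-K)_+$, with $y=e^{-K/2}$, gives $\pr[S_v\le e^{v-3K/2}]\le Ce^{-K/2}$. Thus $e^v/S_v$ is bounded in probability also. Now apply Theorem~\ref{thm1} with $A=\cL_v$, and recall that $\lambda_*/\lambda=1+O(\eta)$.
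\end{proof}

For the rest of the section, $v$ is as in Theorem~\ref{thm2}, so that $e^v\asymp n^\alpha$. By Lemma~\ref{size}, both $w$ and~$1/w$ are bounded in probability, and both are $O_\prec(1)$. The parameter~$b$ in the predictor~$f_2$ is defined by
\begin{equation}\label{bdef}
  \Psi(b)=S_v/n,
\end{equation}
with $b=\infty$ if $S_v=n$. By~\eqref{Psi},
\begin{equation}\label{bsize}
  b\prec e^v/n,\qquad 0\le mnb/S_v-1\prec e^v/n.
\end{equation}
We write $\theta=\theta(t):=1+e^t/n$. For $t\ge v$, we also write $r:=t-v$. Thus $f_1(t)=f(r)$ and $f_2(t)=z_b(r)$.

\subsection{Relating the forecast to the function $\ell_*$}

Let $b_0:=[\tD]_1/m$. Since $F(y)\le y$ and $[V]_1=1$, we have $0\le b_0\le\Xi/n$.

\begin{lemma}\label{shadow}
For $t\ge0$, we have $\tx(t)-z_{b_0}(t)\prec\theta^2e^{at}/n$. If $d\ge6$, there are fixed $u_1<u_0$ and $c>0$ such that, with probability at least~$c$,
\begin{equation}\label{osc}
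  \inf_{b'\ge0}\ \sup_{u_1\le t-\log n\le u_0}|\tx(t)-z_{b'}(t)|\ge c\Lambda^{-\kappa_d}.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{zb} and the mean value theorem, $h:=\tx-z_{b_0}$ satisfies $h=g+\beta\cdot(V*h)$, where
\[
  g:=\tD-p_{b_0}e^{-V*z_{b_0}}=:\tD-b_0\chi+g_1.
\]
From~\eqref{Xi}, $0\le1-\beta(t)\le\min\{1,C\Xi e^t/n\}$. Using~\eqref{zb} and $F(y)\le y^{1/2}$,
\[
  0\le g_1(t)\le Cb_0^2(1+t)^{2d}+b_0\chi(t)(b_0e^t)^{1/2}.
\]
Thus $[g_1]_{a'}\le C\Xi^2n^{-3/2}$, and $[g]_1=[g_1]_1$ by the choice of~$b_0$. Also, $[|g|]_{a'}\le C\Xi/n$ and $g(t)\prec e^{t/2}/n$. Since $n^{-1/2}e^t\le\theta e^{at}$, Lemma~\ref{stable} gives
\begin{equation}\label{sh1}
  |R*g(t)|\le C\Xi^2\theta\,\frac{e^{at}}n,\qquad |h(t)-g(t)-R*g(t)|\le C\Xi^3\theta\,\frac{e^t}n\,\frac{e^{at}}n.
\end{equation}
This proves the first statement.

Now let $d\ge6$, so that~\eqref{sh1} also holds with~$a_1$ in place of~$a$. By~\eqref{second},
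\[
  R*g(t)=m^{-1}[g]_1e^t+\Re\bigl(c_1[g]_{\omega_1}e^{\omega_1t}\bigr)+O(\Xi e^{a't}/n).
\]
Direct integration gives $[\chi]_\omega=([V]_\omega-1)/(1-\omega)$, which vanishes at~$\omega_1$. Hence $n[g]_{\omega_1}=\Theta+O(\Xi^2n^{-1/2})$, where $\Theta:=n[\tD]_{\omega_1}$.

For fixed~$t$, \eqref{exact} and Lemma~\ref{moments} give $n\,\ex\Delta_{t,t}=V(t)+O(e^{2t}/n)$. Since $v\to\infty$, Lemma~\ref{noise} and dominated convergence show that $\ex\Theta=[V]_{\omega_1}+o(1)=1+o(1)$. Also $|\Theta|\le\Xi$. By~\eqref{Xi} and the Paley--Zygmund inequality, there is therefore a fixed~$K$ such that the event $\{|\Theta|\ge1/2,\ \Xi\le K\}$ has probability at least~$c$.

On this event, apart from a set of vanishing probability, and for $u_1\le t-\log n\le u_0\le0$,
\[
  ne^{-a_1t}h(t)=\Re\bigl(c_1\Theta e^{it\Im\omega_1}\bigr)+O(K^3e^{u_0})+o(1).
\]
Choose~$u_0$ so that the second term is at most $|c_1|/8$ in modulus. Choose~$u_1$ so that the interval contains a full period of the first term. Since $n^{a_1-1}\asymp\Lambda^{-\kappa_d}$, the function~$h$ then takes values above $c\Lambda^{-\kappa_d}$ and below $-c\Lambda^{-\kappa_d}$. But $z_{b'}-z_{b_0}$ never changes sign, and~\eqref{osc} follows.
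\end{proof}

The parameter~$b_0$ depends on the whole past. The next lemma replaces it by~$b$.

\begin{lemma}\label{f1f2}
For $r=t-v\ge0$,
\[
  Y_{v,t}-y_b(r)\prec e^{av}(1+r)^d/n,\qquad f(r)-z_b(r)\prec\theta^2e^{at}/n.
\]
\end{lemma}

\begin{proof}
Let $b_1:=b_0e^v$. By Lemmas \ref{shadow} and~\ref{noise},
\begin{gather}
  Y_{v,t}-y_{b_1}(r)=\int_0^vV(t-s)\{x_s-z_{b_0}(s)\}\,ds-y_{b_0}(t)\prec e^{av}(1+r)^d/n,\label{st1}\\
  x_{v,t}-p_{b_1}(r)\prec e^{av}e^{r/2}/n.\label{st2}
\end{gather}
Integrating~\eqref{st2} against~$e^{-r}$ gives $\Psi(b)-\Psi(b_1)\prec e^{av}/n$. As $b$ and~$b_1$ are both $O_\prec(e^v/n)$, \eqref{Psi} gives $b-b_1\prec e^{av}/n$. By~\eqref{zb}, both \eqref{st1} and~\eqref{st2} therefore hold with~$b$ in place of~$b_1$.

Now $h:=f-z_b$ satisfies $h=g+\beta\cdot(V*h)$, with $\beta\in[0,1]$, where
\[
  g(r):=\{x_{v,t}-p_b(r)\}e^{-V*f(r)},\qquad 1-\beta\le p_b+V*f+V*z_b\prec e^t/n.
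\]
By~\eqref{bdef}, the integral of $x_{v,t}-p_b(r)$ against~$e^{-r}$ is zero. Using $F(y)\le y^{1-a}$ and $a>1/2$, we get
\[
  |[g]_1|\le\int_0^\infty e^{-r}|x_{v,t}-p_b(r)|\,F(V*f(r))\,dr\prec(e^v/n)^{1-a}e^{av}/n.
\]
Also $[|g|]_a\prec e^{av}/n$. Hence $\Upsilon(r)\prec\theta e^{at}/n$, and Lemma~\ref{stable} completes the proof.
\end{proof}

\subsection{Replacing $b$ by $\hW(v)$}

Let~$u$ correspond to the time~$t$, and define
\[
  q:=r+\log b,\qquad \hat q:=u+\log[\hat c_d\hW(v)].
\]
Then $f_2(t)=\ell_*(q)$ and $f_3(t)=\ell(\hat q)$. Let~$\widehat S$ be the double sum in the definition of~$\hW(v)$. Since $d!\,mn/\{(d+1)\Lambda\}=1+O(\eta)$,
\begin{equation}\label{qq}
  \hat q-q=(\lambda/\lambda_*-1)r+\log\{\widehat S/(mnb)\}+O(\eta),
\end{equation}
where the last term does not depend on~$t$.

\begin{lemma}\label{What}
For $v\le t\le2\log n$, we have $|\hat q-q|+|\hW(v)/w-1|\prec e^v/n+\eta$, and
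\begin{equation}\label{bias}
  \hat q-q\le-cb+O_\prec(\eta+n^{-1/2}+e^{av}/n).
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum_{l=0}^ds^l/l!=\int_0^\infty V_0(s+s')e^{-s'}ds'$. So~\eqref{V} and $\chi\ge1$ give
\begin{equation}\label{Shat}
  \widehat S=(1+O_\prec(\eta))\sum_{j\in\widehat J_v}\chi(v-\tau_j).
\end{equation}
At most $e^sW_*(s)$ balls are born by time~$s$. The expected number of pairs that meet at time~$v$ is thus at most
\[
  V(2v)\int_0^v\ex\{x_se^sW_*(s)\}\,ds\le Cv^de^{2v}/n.
\]
Hence the sum in~\eqref{Shat} is $S_v'+O_\prec(e^{2v}/n)$. The first statement now follows from Lemma~\ref{size}, \eqref{bsize} and~\eqref{qq}.

For~\eqref{bias}, consider the overlap
\[
  \sum_{\tau_j\le v}V(t-\tau_j)-nx_{v,t}=\int_0^v\!\!\int\{V(t-s)-D_{s,t}(P)\}\,\Pi(ds,dP),\qquad t\ge v.
\]
By~\eqref{meanD}, its compensator is
\[
  n\int_0^vx_{s,t}\,d_sY_{s,t}=n\{Y_{v,t}-F(Y_{v,t})\}+n\int_0^v\Delta_{s,t}V(t-s)x_s\,ds.
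\]
By Lemma~\ref{moments} and the bound following~\eqref{Dsol}, the last term has $L^1$ norm at most $Ce^{3v/2}(1+r)^{2d}/n$. The martingale part has variance at most
\[
  n\int_0^vV(t-s)^2\,\ex(x_sx_{s,t})\,ds\le Ce^{2v}(1+r)^{3d}/n.
\]
The derivative of $y-F(y)$ is at most~$y$. By Lemma~\ref{f1f2}, replacing~$Y_{v,t}$ by~$y_b(r)$ therefore costs $O_\prec(e^{(1+a)v}(1+r)^{2d}/n)$. Integrating against~$e^{-r}$, we obtain
\[
  S_v'-S_v=n[y_b-p_b]_1+O_\prec\bigl(n^{-1/2}e^v+e^{(1+a)v}/n\bigr).
\]
Here $n[p_b]_1=S_v$. For $b\le1$, Lemma~\ref{curve} gives
\[
  [y_b]_1=\int_0^\infty\chi(s)z_b(-s)\,ds\le\int_0^\infty\chi(s)F(be^{-s})\,ds\le mb(1-cb).
\]
The sum in~\eqref{Shat} is at most~$S_v'$, so~\eqref{bias} follows from~\eqref{qq}.
\end{proof}

\subsection{The fluctuations about the forecast}

Define
\[
  \cZ:=\int_v^\infty e^{-(s-v)}\,\tPi(ds,\cC),\qquad N:=\cZ\sqrt{m/S_v}.
\]
Since $\ex\cZ^2\le Ce^v$, we have $\cZ\prec e^{v/2}$ and $N\prec1$.

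\begin{lemma}\label{fluct}
There is a $\gamma_1>0$ such that $\dw(\Law(N\mid\ff_v),\nn(0,1))\prec\Lambda^{-\gamma_1}$ and, for $t\ge v$,
\[
  e^{v/2}\Bigl\{x_t-f(r)-\frac{\cZ\,\ell_*'(q)}{mnb}\Bigr\}\prec\theta^4\Lambda^{-\gamma_1}.
\]
\end{lemma}

\begin{proof}
Put $\xi(r):=x_t-f(r)$ and $g(r):=\Delta_{t,t}-\tD(t)\prec e^{t/2}/n$. Then
\[
  \xi(r)=g(r)+F\bigl(V*\tx(t)+V*\xi(r)\bigr)-F\bigl(V*\tx(t)\bigr).
\]
By~\eqref{gronwall}, both $\xi(r)$ and $V*\xi(r)$ are $O_\prec(e^{t-v/2}/n)$. Since $F'(V*\tx)=1-\tx+\tD$, Taylor's theorem and Lemma~\ref{f1f2} give
\begin{equation}\label{fl1}
  \xi=g+g_2+(1-z_b)(V*\xi),\qquad g_2(r)\prec\frac{e^{t-v/2}}n\Bigl(\frac{\theta^2e^{at}}n+\frac{e^{t-v/2}}n\Bigr).
\end{equation}

We next estimate~$[g]_1$. From \eqref{tD} and~\eqref{Dsol}, by partial integration,
\[
  |g(r)-(M_{t,t}-M_{v,t})|\le\Bigl(|\Delta_{v,t}|+2\sup_{s\le t}|M_{s,t}|\Bigr)\min\{1,Y_{t,t}+V*f(r)\},
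\]
and $\ex\{Y_{t,t}+V*f(r)\}\le Ce^t/n$. Let $g_0(r):=n^{-1}\int_v^tV(t-s)\,\tPi(ds,\cC)$. By~\eqref{meanD},
\[
  \ex\{M_{t,t}-M_{v,t}-g_0(r)\}^2\le\frac1n\int_v^tV(t-s)^2\,\ex(x_sx_{s,t})\,ds\le\frac{Ce^t}{n^2}\min\{1,e^t/n\}.
\]
Using Cauchy--Schwarz and $\min\{1,y\}^{1/2}\le y^{1/4}$, these bounds give $\ex|g(r)-g_0(r)|\le Ce^{t/2}n^{-1}(e^t/n)^{1/4}$. Since $[g_0]_1=\cZ/n$, it follows that
\begin{equation}\label{fl2}
  [g]_1-\cZ/n\prec(e^v/n)^{1/4}e^{v/2}/n.
\end{equation}

Differentiating~\eqref{zb} gives $\dot z_b=g_3+(1-z_b)(V*\dot z_b)$, where $g_3:=(1-z_b)\dot y_b$. Here $0\le g_3\le\chi$ and $\chi(r)-g_3(r)\le\chi(r)\{Cb+(be^r)^{1/2}\}$, so that $[g_3]_1=m+O_\prec((e^v/n)^{1/2})$. Thus $h:=\xi-\cZ\dot z_b/(mn)$ satisfies
\[
  h=g_4+g_2+(1-z_b)(V*h),\qquad g_4:=g-\cZ g_3/(mn).
\]
We have $g_4(r)\prec e^{t/2}/n$, and $[g_4]_1$ obeys the bound in~\eqref{fl2}. Apply Lemma~\ref{stable} to the part of~$h$ driven by~$g_4$, and~\eqref{gronwall} to the part driven by~$g_2$. The result is
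\[
  e^{v/2}h(r)\prec\theta^4\bigl\{(e^v/n)^{1/4}+(e^v/n)^{1-a}+e^{-v/2}\bigr\}.
\]
As $\dot z_b(r)=\ell_*'(q)/b$, this proves the second statement.

For the first, apply Lemma~\ref{lindeberg} to~$N$, conditionally on~$\ff_v$, with $\bB(r)=e^{-r}$ and $T=\infty$. Here $B_2(r)=mnx_te^{-2r}/S_v$. Lemmas \ref{moments} and~\ref{linear}, with $A=\cL_v$, give
\begin{gather*}
  \int_0^\infty\ex(B_3(r)\mid\ff_v)\,dr\le CS_v^{-1/2},\\
  \int_0^\infty\ex\bigl(|B_2(r)-\bB(r)|\bigm|\ff_v\bigr)\,dr\le CS_v^{-1/2}+\int_0^\infty e^{-r}\Bigl|\frac{mnf(r)}{S_ve^r}-1\Bigr|\,dr.
\end{gather*}
The last modulus is at most~$C$. By Lemmas \ref{f1f2} and~\ref{curve} and by~\eqref{bsize}, it is also $O_\prec(\theta^2e^{-(1-a)t}+e^t/n)$. Splitting the integral at $r=\frac12(1-\alpha)\log n$ shows that both right hand sides are $O_\prec(\Lambda^{-3\gamma_1})$, for~$\gamma_1$ small enough. Now take $\varepsilon=\Lambda^{-\gamma_1}$ in Lemma~\ref{lindeberg}.
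\end{proof}

\subsection{The ranges of validity}

\begin{proof}[Proof of the accuracy statements in Theorem~\ref{thm2}]
Let $t_1:=(1+\varepsilon_1)\log n$, for a small $\varepsilon_1>0$. First suppose that $v\le t\le t_1$, so that $\theta\le2n^{\varepsilon_1}$. By \eqref{bsize} and Lemmas \ref{curve} and~\ref{What},
\[
  e^{v/2}\,\frac{\cZ\,\ell_*'(q)}{mnb}=\frac{N\ell_*'(q)}{\sqrt{mw}}\,\frac{S_v}{mnb}=\sigma(u,\hW(v))N+O_\prec(e^v/n+\theta^2\eta^{1/2}).
\]
The normalizing factor in the theorem is $e^{v/2}(1+O(\eta\log\Lambda))$. If~$\varepsilon_1$ is small enough, Lemma~\ref{fluct} therefore gives the bound in~\eqref{pathwise} for $t\le t_1$. On the same interval, Lemmas \ref{f1f2}, \ref{What} and~\ref{curve} give
\begin{equation}\label{f123}
  f_1-f_2\prec\theta^3n^{a-1},\qquad f_2-f_3\prec n^{\alpha-1}+\theta^2\eta.
\end{equation}
If $\alpha<2\kappa_d$, we can choose $a<1-\alpha/2$, and then~$f_2$ can replace~$f_1$, for~$\varepsilon_1$ small enough. If also $\alpha<2/3$ and $\alpha<2\gamma_g/d$, then so can~$f_3$.

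Now consider $t\ge t_1$, and let $t_2:=(1+\varepsilon_1/2)\log n$. At time~$t_2$ we have $e^q\ge wn^{\varepsilon_1/2}/m$. By the preceding estimates, $x_{t_2}$ and $\tx(t_2)$ both exceed~$1/2$, outside an event of probability $O(\Lambda^{-\gamma})$. By monotonicity, $V*x(t_1)$ and $V*\tx(t_1)$ then exceed $c(\log n)^2$. Lemma~\ref{noise} and monotonicity give
\[
  (1-x_t)+(1-f_1(t))\prec n^{(\varepsilon_1-1)/2},\qquad t\ge t_1.
\]
By~\eqref{tail}, each of $1-f_2(t)$, $1-f_3(t)$ and $\sigma(u,\hW(v))$ is $O_\prec(1/n)$ for $t\ge t_1$. Taking $\varepsilon_1<1-\alpha$ extends~\eqref{pathwise} to all $t\ge v$, for each of the three predictors in its stated range.

By Markov's inequality, the conditional probability given~$\ff_v$ that~\eqref{pathwise} is violated is at most $\Lambda^{-\gamma/2}$, outside an event of probability $O(\Lambda^{-\gamma/2})$. Also $\sup_u\sigma(u,\hW(v))\le\hW(v)^{-1/2}\prec1$. Accuracy thus follows from the normal approximation for~$N$ in Lemma~\ref{fluct}.
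\end{proof}

\begin{proof}[Proof of the failure statements in Theorem~\ref{thm2}]
The distance~$\dbw$ is invariant under translation, $f_1$ is accurate, and $\sigma^2(u,\cdot)\le\hat c_de^u$. Hence a predictor~$g$ fails whenever the supremum of $e^{v/2}|g-f_1|$, over some bounded interval of~$u$, does not tend to zero in probability. On such an interval, $t-\log n=u+\log d!+o(1)$ and $q=u+\log(\hat c_dw)+o_{\pr}(1)$.

If $2\kappa_d\le\alpha<1$, then $d\ge6$ and $e^{v/2}\Lambda^{-\kappa_d}\ge c$. So Part~(ii) follows from~\eqref{osc}. For Part~(iii), there are three cases.

\smallskip
\emph{Case 1: $\kappa_d\le1/3$, $\gamma_g/d>\kappa_d$ and $\alpha\ge2\kappa_d$.} On a bounded interval, $\hat q-q$ varies by $O(\eta)$, from~\eqref{qq}. By~\eqref{elldiff}, $f_3$ is therefore within $O_\prec(\eta)$ of a time shift of~$\ell_*$. As $\gamma_g/d>\kappa_d$, failure again follows from~\eqref{osc}.

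\smallskip
\emph{Case 2: $\kappa_d>1/3$, $\gamma_g/d>1/3$ and $\alpha\ge2/3$.} Choose $a<2/3$, and take $u=0$. Since $b\ge we^v/(mn)$, the error term in~\eqref{bias} is $o_{\pr}(b)$. So are $f_1-f_2$ and $\ell_*(q)-\ell(q)$, by \eqref{f123} and~\eqref{elldiff}. The variables $q$ and~$1/w$ are bounded in probability, and~$\ell'$ is positive and continuous. Thus, with probability at least~$1/2$,
\[
  f_1-f_3\ge cn^{\alpha-1}\ge cn^{-\alpha/2}.
\]

\smallskip
\emph{Case 3: $\gamma_g/d\le1/3$, $\gamma_g/d<\kappa_d$, $|\lambda_*/\lambda-1|\ge c\eta$ and $\alpha\ge2\gamma_g/d$.} Choose $a<1-\gamma_g/d$, so that $f_1-f_2=o_{\pr}(\eta)$ on bounded intervals. By~\eqref{qq}, every interval $[u_0-1,u_0]$ contains a point at which $|\hat q-q|\ge c\eta$. If~$q$ is below a suitable constant there, Lemma~\ref{curve} gives
\[
  |f_3-f_2|\ge|\ell(\hat q)-\ell(q)|-|\ell(q)-\ell_*(q)|\ge c\eta e^q-C\eta e^{2q}.
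\]
For~$u_0$ fixed and sufficiently negative, this is at least a fixed multiple of~$\eta$ with probability at least~$1/2$. Since $e^{v/2}\eta\ge c$, the predictor~$f_3$ fails.
\end{proof}

\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}
\renewcommand{\thesection}{\Alph{section}}

The following lemma is a continuous time form of Lindeberg's argument, with smoothing by the variance that is still to come. For the use of this device with discrete time martingales, see Bolthausen~(1982) and, for the Wasserstein distance, R\"ollin~(2018).

\begin{lemma}\label{lindeberg}
Let $Z_s:=\int_0^s\!\int H\,d\tPi$, with~$H$ bounded and predictable, and put $B_j(s):=x_s\int|H(s,P)|^j\mu(dP)$. Let $T\le\infty$, let $\bB\ge0$ be deterministic, and suppose that $\int_0^T(\ex B_2+\bB)<\infty$. Put $\Sigma_s^2:=\int_s^T\bB$. Then, for every $\varepsilon>0$,
\[
  \dw\bigl(\Law(Z_T),\nn(0,\Sigma_0^2)\bigr)\le2\varepsilon+\int_0^T\Bigl\{\frac{\ex|B_2(s)-\bB(s)|}{(\Sigma_s^2+\varepsilon^2)^{1/2}}+\frac{\ex B_3(s)}{\Sigma_s^2+\varepsilon^2}\Bigr\}ds.
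\]
\end{lemma}

\begin{proof}
Let~$h$ have Lipschitz constant at most~$1$, and let~$N_0$ be standard normal. Put $\varsigma_s:=(\Sigma_s^2+\varepsilon^2)^{1/2}$ and $\Phi(s,z):=\ex h(z+\varsigma_sN_0)$. Then $\partial_s\Phi=-\frac12\bB\,\partial_z^2\Phi$. Differentiating the normal density gives $|\partial_z^2\Phi|\le1/\varsigma_s$ and $|\partial_z^3\Phi|\le2/\varsigma_s^2$. By It\^o's formula and Taylor's theorem, $|\ex\Phi(s,Z_s)-\Phi(0,0)|$ is at most the integral in the statement, for every finite $s\le T$. The same holds for $s=T=\infty$, by convergence in~$L^2$. Finally, $\ex\Phi(T,Z_T)$ and $\Phi(0,0)$ are within~$\varepsilon$ of $\ex h(Z_T)$ and $\ex h(\Sigma_0N_0)$, respectively.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} D. J. Aldous (2013). When knowing early matters: gossip, percolation and Nash equilibria. In \emph{Prokhorov and Contemporary Probability Theory}. Springer.
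\bibitem{BRe} A. D. Barbour \& G. Reinert (2013). Asymptotic behaviour of gossip processes and small-world networks. \emph{Adv. Appl. Probab.} \textbf{45}, 981--1010.
\bibitem{BRo} A. D. Barbour \& A. R\"ollin (2018). A central limit theorem for the gossip process. \emph{Electron. J. Probab.} \textbf{23}, 1--37. arXiv:1706.05483.
\bibitem{Bo} E. Bolthausen (1982). Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.} \textbf{10}, 672--688.
\bibitem{CD} S. Chatterjee \& R. Durrett (2011). Asymptotic behavior of Aldous' gossip process. \emph{Ann. Appl. Probab.} \textbf{21}, 2447--2482.
\bibitem{IKM1} A. Iksanov, K. Kolesko \& M. Meiners (2021). Gaussian fluctuations and a law of the iterated logarithm for Nerman's martingale in the supercritical general branching process. \emph{Electron. J. Probab.} \textbf{26}. arXiv:2005.05119.
\bibitem{IKM2} A. Iksanov, K. Kolesko \& M. Meiners (2024). Asymptotic fluctuations in supercritical Crump--Mode--Jagers processes. \emph{Ann. Probab.} \textbf{52}. arXiv:2109.00867.
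\bibitem{K} T. G. Kurtz (1971). Limit theorems for sequences of jump Markov processes approximating ordinary differential processes. \emph{J. Appl. Probab.} \textbf{8}, 344--356.
\bibitem{LP} G. Last \& M. Penrose (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.
\bibitem{MN} N. M\"uller \& R. Neininger (2018). Refined asymptotics for the composition of cyclic urns. \emph{Electron. J. Probab.} \textbf{23}.
\bibitem{N} O. Nerman (1981). On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{57}, 365--395.
\bibitem{R} A. R\"ollin (2018). On quantitative bounds in the mean martingale central limit theorem. \emph{Statist. Probab. Lett.} \textbf{138}. arXiv:1710.09115.
\end{thebibliography}

\end{document}
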